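\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Massive fermions on a warped split brane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study massive fermions on a thick brane that splits symmetrically into two
walls in an asymptotically anti-de Sitter space-time. Under a regularity
condition at infinity, we prove that every bounded coupling whose chiral zero
mode follows the splitting also produces an ultralight Dirac resonance. We find
its mass and width at large separation, prefactors included. A fermion placed
on one wall oscillates between the walls while half of its probability leaks
into the bulk, and our formula for this process holds uniformly in time and
momentum. Below the localization threshold the resonance survives with a
universal phase, and the decay follows a Mittag-Leffler law. All constants are
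evaluated for the two-kink model of Chumbes, Vasquez and Hott.
\end{abstract}

\section{Introduction}

A domain wall in five dimensions can carry four-dimensional matter
\cite{rubakov} and, when the geometry is warped, four-dimensional gravity
\cite{rs}. Chiral fermions are bound to it by the Jackiw-Rebbi mechanism
\cite{jr}. In an anti-de Sitter (AdS) bulk this requires the ratio $c$ between
the bulk fermion mass and the curvature scale to exceed $1/2$ \cite{bajc}.
Massive fermions are not bound at all when the coupling is bounded. Their
spectrum is a continuum that starts at zero, and the bound states of flat
space-time become resonances \cite{drt,davies}.

A thick brane may split into two walls \cite{campos}. With the usual Yukawa
coupling, the zero mode then stays between the walls \cite{melfo,almeida}.
Chumbes, Vasquez and Hott \cite{cvh} showed that the coupling
$W_{\phi\phi}\bar\Psi\Psi$, with $W$ the superpotential, makes the zero mode
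split together with the brane (see also \cite{correa}). In flat space-time they
also found, numerically, a light massive mode that lets the fermion tunnel from
one wall to the other. They left the massive modes of the warped geometry open.

Fermion resonances on double walls have been computed numerically
\cite{almeida,xie}, as has their time evolution on a thick brane \cite{zhu}.
Recent work treats the gravitational quasinormal modes of split branes
\cite{tan,jia}, WKB widths on a single wall \cite{chatto}, and two-wall fermion
spectra in flat space-time \cite{pinheiro}. The closest analytic results
concern thin branes. Systems of several branes can have anomalously light
fermions \cite{mouslopoulos,kogan}. For one brane and two bulk fermions mixed
by a mass term, Dubovsky, Rubakov and Tinyakov \cite{drt} found a width
proportional to $m^{2c}$, and the time dependence of such an escape was studied
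in \cite{mazia}. We know of no derivation of the complex mass, or of the
tunneling law, on a smooth warped split brane.

Here we derive both, for a general model and coupling, when the walls are far
apart. We show that a zero mode which follows the splitting always has an
ultralight partner, of complex mass $m_0-i\gamma/2$. For the model of
\cite{cvh}, with coupling strength $\eta$, walls at $r=\pm L$, curvature scale
$k$ and $c=2\eta/k>1/2$, the result is
\begin{equation}
m_0\simeq\frac{4\,e^{-2\eta L}}{\sqrt{B(\eta,\eta)\,I}},\qquad
\frac{\gamma}{m_0}\simeq\frac{\pi}{k\,I\,\Gamma(c+\frac12)^2}
\left(\frac{m_0}{2k}\right)^{2c-1}.
\label{main}
\end{equation}
Here $B$ is the beta function, $I$ is the integral (\ref{I}), and $\simeq$
means that the ratio tends to one as $L\to\infty$. The power of $m_0$ is that
of \cite{drt}, but the mass now comes from the splitting, with a single bulk
fermion. We also solve the cases $c=1/2$ and $c<1/2$, which behave differently.

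Section 2 describes the background and the hypotheses. In Section 3 we
construct the wave that leaves the brane, and in Section 4 we use it to find
the resonance. Section 5 deals with the tunneling in real time. In Section 6 we
specialize to the two-kink model, with both kinds of coupling. The last section
contains some final remarks.

\section{The model, the split brane and the zero mode}

We take the metric $ds^2=e^{2A(r)}\eta_{\mu\nu}dx^\mu dx^\nu-dr^2$, with $A$
even. It is generated by a scalar field with potential
$V=\frac12W_\phi^2-\frac43W^2$, through the first-order equations
$\phi_r=W_\phi$ and $A_r=-\frac23W$. Our example is the model of
\cite{ch,cvh}. In units of the wall thickness, and with the sign of $W$ chosen
to give a kink, it has
$W_\phi=\frac2a\sqrt{\phi^2+\phi_0^2}\,\big(\sqrt{a^2+\phi_0^2}-\sqrt{\phi^2+\phi_0^2}\big)$,
where $\phi_0=a/\sinh 2L$. The solution is
\begin{equation}
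\phi=\frac a2[\tanh(r+L)+\tanh(r-L)],\qquad A_{rr}=-\frac23\phi_r^2,\qquad
A(0)=A_r(0)=0.
\label{model}
\end{equation}
This explicit form is needed only in Section 6.

The fermion obeys $[i\Gamma^aD_a-F]\Psi=0$, with $F$ odd in $r$. We use the
coordinate $z=\int_0^re^{-A}dr$, in which the walls are at $z=\pm\ell$, and a
prime denotes $d/dz$. After a factor $e^{-2A}$ is removed from $\Psi$, the
left- and right-handed profiles $u$ and $v$ of a mode of mass $m$ have the norm
of $L^2(dz)$ and satisfy
\begin{equation}
Qu=mv,\qquad Q^\dagger v=mu,\qquad Q=\partial_z+M,\qquad M=e^AF.
\label{dirac}
\end{equation}
The left-handed zero mode is $\sqrt w$, where
$w(z)=\exp(-2\int_\ell^zM\,dz)$. With $u=\sqrt w\,f$, $v=mg/\sqrt w$ and
$\lambda=m^2$, equations (\ref{dirac}) become those of an inhomogeneous string
\cite{krein},
\begin{equation}
f'=\lambda g/w,\qquad g'=-wf.
\label{string}
\end{equation}

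We consider a family of backgrounds labeled by $L$, with $\ell\to\infty$ as
$L\to\infty$, and $L$ is always taken large. The letters $C$ and $\kappa$
denote positive constants that may change from line to line. They are
independent of $L$ and $m$, as are the constants implied in $O(\cdot)$ and in
$\asymp$, which denotes a two-sided bound.

The first hypothesis says that the bulk tends to AdS space with a constant
fermion mass.

\medskip\noindent
(I) \emph{The function $M$ is smooth and odd, and $|M|\le C$. As a function of
$y=z-\ell$ it extends analytically to $|y|\ge Y$, $|\arg y|\le2\pi$, on the
Riemann surface of the logarithm, and there $|yM-c|\le C|y|^{-\delta}$. The
constants $Y\ge1$ and $0<\delta\le1$ do not depend on $L$, and $c=c(L)$ has a
finite limit $c_\infty>0$.}
\medskip

\noindent It follows that
\begin{equation}
w=h\,y^{-2c}\,[1+O(|y|^{-\delta})],\qquad h\asymp1,
\label{tail}
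\end{equation}
so the zero mode is normalizable exactly when $c>1/2$. The second hypothesis
says that the zero mode follows the splitting.

\medskip\noindent
(II) $\displaystyle\lim_{d\to\infty}\ \limsup_{L\to\infty}\int_0^{\ell-d}w\,dz=0.$
\medskip

\noindent For $c_\infty>1/2$ this means that the probability of finding the
massless fermion far from both walls is uniformly small. Nothing else is
assumed about the region between the walls.

The results involve three integrals of the zero mode,
\begin{equation}
\mathcal R=\int_0^\ell\frac{dz}{w},\qquad
\mathcal K=\iint_{0<z_1<z_2<\ell}\frac{w(z_1)}{w(z_2)}\,dz_1dz_2,\qquad
N(\mu)=\int_0^{\ell+1/\mu}w\,dz.
\label{RKN}
\end{equation}
Since $M$ is bounded and $w(\ell)=1$, we have $\mathcal K\ge1/C$, and (II)
gives $n_0\equiv\int_0^\ell w\,dz\asymp1$. For fixed $d$, the Cauchy-Schwarz
inequality gives $(\ell-d)^2\le\mathcal R\int_0^{\ell-d}w\,dz$. Splitting the
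$z_1$ integral at $\ell-d$ gives
$\mathcal K\le\mathcal R\int_0^{\ell-d}w\,dz+C_d$. Hence (II) implies
\begin{equation}
\ell^2/\mathcal R\to0,\qquad \mathcal K/\mathcal R\to0.
\label{small}
\end{equation}

\section{Massive fermions: the outgoing wave}

Put $\zeta=-im$. For $\mathrm{Re}\,\zeta>0$, equations (\ref{dirac}) have one
solution, up to a factor, that is square integrable at $z=+\infty$. Its
analytic continuation in $\zeta$ is the outgoing solution. The bulk enters the
problem only through the ratio
\[
\Sigma(m)=g(\ell)/f(\ell)
\]
for this solution. In this section we compute $\Sigma$ for small $|m|$ and
$|\arg\zeta|<2\pi$, using (I) alone.

On the ray $y=s/\zeta$, with $s\ge|\zeta|Y$ real, we write
\begin{equation}
u=\alpha_1\sqrt s\,K_{c+1/2}(s),\qquad v=i\alpha_2\sqrt s\,K_{c-1/2}(s),
\label{bessel}
\end{equation}
where $K_\nu$ is the modified Bessel function. Let
$q=K_{c-1/2}/K_{c+1/2}$, which lies between $0$ and $1$, and let
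$\Delta=(yM-c)/s$. The Bessel recurrences turn (\ref{dirac}) into
\[
\frac{d\alpha}{ds}=\begin{pmatrix}q&-q\\-1/q&1/q\end{pmatrix}\alpha
-\Delta\,\sigma_3\alpha,\qquad
\alpha=\begin{pmatrix}\alpha_1\\\alpha_2\end{pmatrix}.
\]
Let $U(s,s_1)$, for $s\le s_1$, be the propagator of this system at $\Delta=0$.
Towards decreasing $s$ its generator has positive off-diagonal entries and zero
row sums. Thus $U$ is a stochastic matrix, of norm one in the maximum norm.
Since $\int_s^\infty|\Delta|\,ds_1\le C|y|^{-\delta}$, the Volterra equation
\[
\alpha(s)=\begin{pmatrix}1\\1\end{pmatrix}
+\int_s^\infty U(s,s_1)\,\Delta(s_1)\,\sigma_3\,\alpha(s_1)\,ds_1
\]
is solved by iteration, and $\alpha_j=1+O(|y|^{-\delta})$ on the whole ray. At
fixed $s$ every iterate is analytic in $\zeta$. So is the solution of
(\ref{dirac}) obtained by continuing from the ray to real $y$. It decays for
$\zeta>0$, and by the identity theorem it is the outgoing solution.

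We multiply this solution by
$\sqrt h\,\zeta^c/[2^{c-1/2}\Gamma(c+\frac12)]$. By (\ref{tail}), on the ray,
\begin{equation}
f=\Phi(s)\,[1+O(|y|^{-\delta})],\qquad
\Phi(s)=\frac{s^{c+1/2}K_{c+1/2}(s)}{2^{c-1/2}\,\Gamma(c+\frac12)}.
\label{fray}
\end{equation}
We have $\Phi(0)=1$ and $d\Phi/ds=-q\Phi$, so $1-s\le\Phi\le1$. Also
$\Phi\le Ce^{-s/2}$.

Let $\mathcal C$ be the contour that runs from $y=0$ to $y=Y$, then along the
circle $|y|=Y$, and then out along the ray. On the ray, $v/\sqrt w$ is bounded
by $Cq\Phi\le C$. It is also bounded on the rest of $\mathcal C$, where
(\ref{dirac}) has bounded coefficients on a path of bounded length. Hence
$|f'|=|mv/\sqrt w|\le C|m|$ on $\mathcal C$. We use (\ref{fray}) for
$|y|\ge|m|^{-1/2}$ and integrate $f'$ inwards from that point. This gives
\begin{equation}
f=\Phi(|my|)\,[1+O(|m|^{\delta/2})]\quad\text{on all of }\mathcal C.
\label{fC}
\end{equation}
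In particular $f(\ell)=1+O(|m|^{\delta/2})$. As $g$ vanishes at the end of the
ray, (\ref{string}) gives $g(\ell)=\int_{\mathcal C}wf\,dy$.

The part $|y|>1/|m|$ of this integral is $O(|m|^{2c-1})$. On the remaining part
$f=1+O(|m|^{\delta/2}+|my|)$. There $\int|w\,dy|\asymp\int_0^{1/|m|}w\,dy$, and
$\int|myw\,dy|\le C(|m|^{2c-1}+|m|^{1/2})$, as one sees by treating $c\le3/4$
and $c\ge3/4$ separately. The integral of $w$ itself can be moved to the real
axis at the cost of an arc of radius $1/|m|$, which contributes
$O(|m|^{2c-1})$. Therefore
\begin{equation}
\Sigma(m)=[1+O(|m|^\kappa)]\int_\ell^{\ell+1/|m|}w\,dz+O(|m|^{2c-1}).
\label{S1}
\end{equation}

For $c_\infty<1/2$ the two terms are of the same order, and we need more. The
part $|y|<|m|^{-1/2}$ of the integral is then only $O(|m|^{c-1/2})$. On the
rest we insert (\ref{tail}) and (\ref{fC}). Since $s^{1/2-c}K_{c+1/2}$ is the
derivative of $-s^{1/2-c}K_{c-1/2}$, we find
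\begin{equation}
\Sigma(m)=b\,\zeta^{2c-1}[1+O(|m|^\kappa)],\qquad
b=h\int_0^\infty s^{-2c}\Phi\,ds
=\frac{h\,\Gamma(\frac12-c)}{4^c\,\Gamma(\frac12+c)}.
\label{S2}
\end{equation}

For real $m>0$, the imaginary part of $\Sigma$ can be far smaller than the
error in (\ref{S1}). We obtain it from the current
$\mathrm{Im}(\bar uv)=m|f(\ell)|^2\,\mathrm{Im}\,\Sigma$, which is constant
along the real axis. We continue (\ref{bessel}) along the unit circle from
$s=1$ to $s=-i$, which is the real point $y=1/m$. On this arc
$\Delta=O(m^\delta)$, so the solution stays within $O(m^\delta)$ of the Bessel
pair with $\alpha_j=1$. That pair carries the current $\pi/2$, as its limit
$s\to-i\infty$ shows. Restoring the normalization factor, we get
\begin{equation}
\mathrm{Im}\,\Sigma(m)=\frac{\pi h}{2\,\Gamma(c+\frac12)^2}
\left(\frac m2\right)^{2c-1}[1+O(m^\kappa)].
\label{S3}
\end{equation}

\section{Massive fermions: the ultralight resonance}

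We now assume (II) as well. We normalize the outgoing solution by $f(\ell)=1$,
$g(\ell)=\Sigma$, and continue it to the center of the brane. A resonance is a
value $m\neq0$, with $|\arg\zeta|\le\pi$, at which some solution is outgoing on
both sides. By parity it is a zero of $D\equiv f(0)$ or of $g(0)$. Resonances
come in mirror pairs $m$, $-\bar m$.

Between the walls, (\ref{string}) reads
\[
f(z)=1-\lambda\int_z^\ell\frac gw,\qquad
g(z)=\Sigma+\int_z^\ell w-\lambda\int_z^\ell dz_1\,w(z_1)\int_{z_1}^\ell\frac gw.
\]
The last operator has norm at most $|\lambda|\mathcal K$ on bounded functions,
so for $|\lambda|\mathcal K\le1/2$ we may iterate. Using
$\int_0^\ell dz\,w^{-1}\int_z^\ell w=\mathcal Rn_0-\mathcal K$, we obtain
\begin{equation}
D=1-\lambda\mathcal R\,T,\qquad T=t_1\Sigma+t_0,
\label{D}
\end{equation}
where $t_1=1+O(|\lambda|\mathcal K)$ and
$t_0=n_0-\mathcal K/\mathcal R+O(|\lambda|\mathcal K)$. Both coefficients are
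independent of $\Sigma$ and real for real $\lambda$. In the same way
\begin{equation}
g(0)=\Sigma+n_0+O\big(|\lambda|\mathcal K(1+|\Sigma|)\big).
\label{g0}
\end{equation}
We look for zeros in the region $0<|m|<\varrho\,\mathcal K^{-1/2}$,
$|\arg\zeta|\le\pi$, where $\varrho$ is a small constant. In the variable
$\tau=\ln\zeta$ this region is a half-strip.

Suppose first that $c_\infty\ge1/2$, and define
\[
\epsilon(\mu)=\mu^\kappa+\mu^2\mathcal K+\mathcal K/\mathcal R+\mu^{2c-1}/N(\mu).
\]
By (\ref{tail}), the last term is at most $C/\int_\mu^1s^{-2c}ds$. Hence
$\epsilon(|m|)$ is as small as we wish throughout the region, once $\varrho$ is
small and $L$ is large. By (\ref{S1}), (\ref{D}) and (\ref{g0}), both $T$ and
$g(0)$ equal $N(|m|)[1+O(\epsilon)]$. In particular $g(0)$ has no zero.

Write $D=1+\mathcal R\,e^{G}$, with $G=2\tau+\ln T$. Over a unit disc in
$\tau$, the value of $N(|m|)$ changes only by $O(|m|^{2c-1})$. Cauchy's
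estimate for the derivative of $\ln T$ then gives
\begin{equation}
dG/d\tau=2+O(\epsilon),\qquad \mathrm{Im}\,G=2\,\mathrm{Im}\,\tau+O(\epsilon).
\label{G}
\end{equation}
The half-strip is convex and $\mathrm{Re}\,dG/d\tau>0$, so $G$ is one-to-one.
Since $|\mathrm{Im}\,G|<3\pi$, the function $D$ can vanish only where
$G=-\ln\mathcal R\pm i\pi$. It therefore has at most two zeros, and they are
simple.

To find them, we follow the positive $m$ axis, where
$\mathrm{Im}\,\tau=-\pi/2$. Along it $m^2\mathcal R|T|$ increases from zero to
at least $\varrho^2\mathcal R/(C\mathcal K)$, which is large by (\ref{small}).
So $m^2\mathcal R|T|=1$ at a single point $m_1$. There $m_1^2\le C/\mathcal R$,
and hence $\epsilon(m_1)\to0$. At this point $G=-\ln\mathcal R-i\pi+i\vartheta$,
with $\vartheta=\arg T(m_1)$. Because $t_0$ and $t_1$ are real,
\[
\vartheta=\frac{\mathrm{Im}\,\Sigma(m_1)}{N(m_1)}\,[1+O(\epsilon)]=O(\epsilon).
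\]
By (\ref{G}) and Rouch\'e's theorem, $D$ vanishes at
$m_*=m_1\exp\{-\frac i2\vartheta[1+O(\epsilon)]\}$. The other zero is its
mirror image.

Suppose next that $c_\infty<1/2$. By (\ref{S2}), both $T$ and $g(0)$ equal
$b\zeta^{2c-1}[1+O(|m|^\kappa+|m|^2\mathcal K)]$, so again $g(0)\ne0$. Now
$G=\ln b+(1+2c)\tau$, up to an error that is small together with its
derivative. As before, $G$ is one-to-one and $|\mathrm{Im}\,G|<3\pi$. Put
$\Omega=(b\mathcal R)^{-1/(1+2c)}$, so that $\Omega^2\le C/\mathcal R$. By
Rouch\'e's theorem the two zeros are at
$\tau=\ln\Omega\mp i\pi/(1+2c)+o(1)$, which lie inside the half-strip.

Together with (\ref{small}) and (\ref{S3}), this proves our main result.

\medskip\noindent\textbf{Result 1.} \emph{Assume (I) and (II). For large $L$
there is exactly one mirror pair of resonances $m_*$, $-\bar m_*$ with
$|m|<\varrho\,\mathcal K^{-1/2}$. It satisfies $|m_*|\,\mathcal K^{1/2}\to0$
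and $|m_*|\,\ell\to0$.}

\emph{If $c_\infty\ge1/2$, write $m_*=m_0-i\gamma/2$ and $N=N(m_0)$. Then
$\epsilon=\epsilon(m_0)\to0$, and}
\begin{equation}
m_0^2=\frac{1+O(\epsilon)}{\mathcal RN},\qquad
\frac\gamma{m_0}=\frac{\pi h}{2\,\Gamma(c+\frac12)^2N}
\left(\frac{m_0}2\right)^{2c-1}[1+O(\epsilon)].
\label{narrow}
\end{equation}
\emph{For $c_\infty>1/2$ one may take $N=\int_0^\infty w\,dz$ instead, since
the difference is $O(m_0^{2c-1})$.}

\emph{If $c_\infty<1/2$, then}
\begin{equation}
m_*\simeq\Omega\,\exp\left(-\frac{i\pi}2\,\frac{1-2c}{1+2c}\right),\qquad
\Omega^{1+2c}=\frac{4^c\,\Gamma(\frac12+c)}{h\,\mathcal R\,\Gamma(\frac12-c)}.
\label{broad}
\end{equation}

The resonance is thus much lighter than the inverse distance between the walls,
and much lighter than every other resonance. It becomes arbitrarily narrow
exactly when $c_\infty\ge1/2$. Below that value its limiting phase depends on
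$c_\infty$ alone, whatever the shape of the walls. Poles with a phase fixed by
a scaling dimension also occur in four-dimensional unparticle models
\cite{boyanovsky}.

\section{Tunneling of fermions: warped space-time}

We turn to the evolution of normalizable states. At fixed momentum and helicity
along the brane, the Dirac Hamiltonian acting on $(u,v)$ is
\[
H=\begin{pmatrix}p&Q^\dagger\\Q&-p\end{pmatrix},
\]
where $|p|$ is the momentum and the helicity fixes the sign of $p$. With
$E=(p^2+Q^\dagger Q)^{1/2}$,
\begin{equation}
e^{-iHt}(u,0)=\Big(\big[\cos Et-ip\,\tfrac{\sin Et}{E}\big]u,\
-iQ\,\tfrac{\sin Et}{E}\,u\Big).
\label{evol}
\end{equation}

Let $c_\infty>1/2$ and $N=\int_0^\infty w\,dz$, and let $\Theta$ be the step
function. A left-handed fermion on one wall is described by half of the zero
mode, $\psi_\pm=(\Theta(\pm z)\sqrt{w/N},\,0)$. We also need the unit vectors
\[
u_1=\mathrm{sgn}(z)\sqrt{\frac w{2N}},\qquad
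v_1=\frac{\Theta(\ell-|z|)}{\sqrt{2\mathcal Rw}},
\]
and the right-handed state $\psi_0=(0,v_1)$, which lives between the walls. The
zero mode $(\psi_++\psi_-)/\sqrt2$ evolves with the phase $e^{-ipt}$. It
remains to follow $(\psi_+-\psi_-)/\sqrt2=(u_1,0)$.

For $z>0$ and $\lambda\notin[0,\infty)$ one has
$(Q^\dagger Q-\lambda)^{-1}u_1=u_1(f/D-1)/\lambda$. Indeed, the right-hand side
solves the inhomogeneous equation, vanishes at $z=0$ and is square integrable.
With (\ref{string}) this gives
\begin{align*}
\langle u_1,(Q^\dagger Q-\lambda)^{-1}u_1\rangle
&=\frac1\lambda\left(\frac{g(0)}{ND}-1\right),\\
\langle v_1,Q(Q^\dagger Q-\lambda)^{-1}u_1\rangle
&=\frac1{\lambda\sqrt{\mathcal RN}}\left(\frac1D-1\right).
\end{align*}
By Result 1, $D$ has no zero on $0<\lambda<\varrho^2/\mathcal K$. The two
spectral measures therefore have densities on that interval. From (\ref{D}) and
the constancy of $\mathrm{Im}(\bar fg)$, these are
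\begin{equation}
\rho(\lambda)=\frac{\mathrm{Im}\,\Sigma}{\pi N\lambda|D|^2},\qquad
\tilde\rho(\lambda)=\lambda\sqrt{\mathcal RN}\,t_1\,\rho(\lambda).
\label{dens}
\end{equation}

Let $\lambda_*=m_*^2$. On the disc $|\lambda-m_0^2|\le m_0^2/2$, equations
(\ref{G}) and (\ref{narrow}) give $dD/d\lambda=-m_0^{-2}[1+O(\epsilon)]$. Hence
$D=-m_0^{-2}(\lambda-\lambda_*)[1+O(\epsilon)]$. We insert this and (\ref{S3})
in (\ref{dens}). On the real diameter $\Lambda$ of the disc, both $\rho$ and
$\tilde\rho/m_0$ are then equal to
\[
P(\lambda)\,\big[1+O(\epsilon+|\lambda/m_0^2-1|)\big],\qquad
P(\lambda)=\frac1\pi\,\frac{m_0\gamma}{(\lambda-\lambda_*)(\lambda-\bar\lambda_*)}.
\]
Since $\gamma/m_0\to0$, both differ from the Lorentzian $P$ by $o(1)$ in
$L^1(\Lambda)$, and $\int_\Lambda P\,d\lambda\to1$. Thus $u_1$ differs by
$o(1)$ in norm from its spectral projection $u_\Lambda$ onto $\Lambda$. By
unitarity we may evolve $u_\Lambda$ in its place.

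Let $(u,v)=e^{-iHt}(u_\Lambda,0)$, and now put $E=\sqrt{p^2+\lambda}$. The
functions $e^{-iEt}$, $(p/E)e^{-iEt}$ and $(m_0/E)e^{-iEt}$ are analytic on the
lower half of the disc. They are bounded there, uniformly in $p$ and $t\ge0$.
We integrate each against $P$ over $\Lambda$ and close the contour along the
lower semicircle. The result is the value at $\lambda_*$, with an error
$O(\gamma/m_0)$. Write
\[
\sqrt{p^2+m_*^2}=\omega-i\gamma_p/2,\qquad\text{so that}\quad
\omega\simeq\sqrt{p^2+m_0^2},\quad\gamma_p=\gamma\,m_0/\omega.
\]
Taking real and imaginary parts and using (\ref{evol}), we find
$\langle u_1,u\rangle=X+o(1)$ and $\langle v_1,v\rangle=Z+o(1)$, where
\begin{equation}
X=e^{-\gamma_pt/2}\Big(\cos\omega t-\frac{ip}\omega\sin\omega t\Big),\qquad
Z=-\frac{im_0}\omega\,e^{-\gamma_pt/2}\sin\omega t.
\label{XZ}
\end{equation}

We still have to show that nothing else remains near the brane. The function
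$u$ is odd, $v$ is even, and $\|Qu\|^2+\|Q^\dagger v\|^2\le\frac32m_0^2$. Also
$Qu=\sqrt w\,(u/\sqrt w)'$ and $Q^\dagger v=-(\sqrt w\,v)'/\sqrt w$. For
$z\ge0$ the Cauchy-Schwarz inequality therefore gives
\[
\Big|\frac u{\sqrt w}-u(\ell)\Big|^2\le Cm_0^2\,\Big|\int_z^\ell\frac1w\Big|,
\qquad
\big|\sqrt w\,v-(\sqrt w\,v)(0)\big|^2\le Cm_0^2\int_0^zw.
\]
Take $d=m_0^{-1/(2c+1)}$. The first bound, multiplied by $w$ and integrated
over $0<z<\ell+d$, gives $Cm_0^2(\mathcal K+d^2)\to0$. The second, divided by
$w$ and integrated over $0<z<\ell$, gives $Cm_0^2\mathcal K\to0$. Since
$\|v\|\le1$, it follows that $|(\sqrt w\,v)(0)|\le C\mathcal R^{-1/2}$, and
then that $|\sqrt w\,v|\le Cm_0$ everywhere. The weight of $v$ on
$\ell<z<\ell+d$ is thus at most $Cm_0^2d^{2c+1}\to0$.

So on the slab $|z|<\ell+d$ the functions $u$ and $v$ are multiples of $u_1$
and $v_1$, up to $o(1)$ in norm. The weight of $u_1$ outside the slab is
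$O(d^{1-2c})\to0$, so the coefficients are the overlaps (\ref{XZ}). We have
proved the following.

\medskip\noindent\textbf{Result 2.} \emph{Assume (I), (II) and $c_\infty>1/2$.
On the slab $|z|<\ell+m_0^{-1/(2c+1)}$,}
\begin{equation}
e^{-iHt}\psi_+=\frac{e^{-ipt}+X}2\,\psi_++\frac{e^{-ipt}-X}2\,\psi_-
+\frac Z{\sqrt2}\,\psi_0+o(1),
\label{osc}
\end{equation}
\emph{where the error tends to zero in norm as $L\to\infty$, uniformly in
$t\ge0$ and in $p$. The probability outside the slab is
$\frac12(1-e^{-\gamma_pt})+o(1)$.}
\medskip

At $p=0$ the probabilities on the two walls and between them are
\[
P_\pm=\tfrac14\big(1\pm e^{-\gamma t/2}\cos m_0t\big)^2,\qquad
P_0=\tfrac12e^{-\gamma t}\sin^2m_0t.
\]
The fermion crosses the gap by changing its chirality twice. The oscillation
found in flat space-time in \cite{cvh} persists for a number of periods of
order $m_0/\gamma$. After that, one quarter of the probability is left on each
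wall. For $p\gg m_0$ the oscillation frequency is close to $m_0^2/2p$, and the
lifetime is dilated by the factor $\omega/m_0$.

For $c_\infty<1/2$ there is no normalizable zero mode, but $\psi_0$ is still a
unit vector. To find its spectral measure we use
$\lambda(QQ^\dagger-\lambda)^{-1}=Q(Q^\dagger Q-\lambda)^{-1}Q^\dagger-1$ and
$Q^\dagger v_1=[\delta(z-\ell)-\delta(z+\ell)]/\sqrt{2\mathcal R}$. Let
$\hat f$ be the solution with $\hat f(0)=0$ and $(w\hat f')(0)=1$. The
constancy of the Wronskian gives $D=\hat f'(\ell)-\lambda\Sigma\hat f(\ell)$ for
any value of $\Sigma$, so $\hat f(\ell)=\mathcal Rt_1$ by (\ref{D}). The
Dirichlet Green function of the half-line at $(\ell,\ell)$ is $\hat f(\ell)/D$.
Therefore
\[
\langle v_1,(QQ^\dagger-\lambda)^{-1}v_1\rangle
=\frac1\lambda\left(\frac{t_1}D-1\right).
\]

Put $\lambda=\Omega^2\sigma$ and $\beta=1+2c_\infty$. By (\ref{S2}) and
(\ref{D}), this function, multiplied by $\Omega^2$, tends to
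\[
S(\sigma)=\frac{(-\sigma)^{\beta/2-1}}{1+(-\sigma)^{\beta/2}},
\]
also on the edges of the cut $\sigma>0$. Since $\beta<2$, the function $S$ has
no pole in the cut plane. It is $o(1/|\sigma|)$ at zero and behaves as
$-1/\sigma$ at infinity. By Cauchy's formula it is the Stieltjes transform of
the probability density $\mathrm{Im}\,S/\pi$. The rescaled spectral densities
converge to this density pointwise, and hence in total variation by
Scheff\'e's lemma.

At $p=0$ the survival amplitude of $\psi_0$ is the average of
$\cos(\sqrt\sigma\,\Omega t)$, so it converges uniformly in $t$. The Laplace
transform of the limit, in the variable $\Omega t$, is
$sS(-s^2)=s^{\beta-1}/(1+s^\beta)$. Inverting it term by term, we arrive at a
Mittag-Leffler function.

\medskip\noindent\textbf{Result 3.} \emph{Assume (I), (II) and $c_\infty<1/2$.
At $p=0$, uniformly in $t\ge0$,}
\begin{equation}
\langle\psi_0,e^{-iHt}\psi_0\rangle
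=\sum_{j=0}^\infty\frac{(-1)^j(\Omega t)^{\beta j}}{\Gamma(1+\beta j)}+o(1),
\qquad\beta=1+2c_\infty.
\end{equation}

The series becomes $\cos\Omega t$ as $c_\infty\to1/2$ and $e^{-\Omega t}$ as
$c_\infty\to0$. The same function is known as an approximation for a two-state
system with Ohmic friction \cite{leggett}. Here it is an exact limit, and the
AdS bulk plays the role of the bath.

\section{Masses and widths: the two-kink model}

We return to the background (\ref{model}). Put $x=r-L$ and
$\xi=(1+\tanh x)/2$. For large $L$ the wall at $r=L$ has $\phi=a\xi$ and
$A_{rr}=-\frac{a^2}6\,\mathrm{sech}^4x$. Using $d\xi/dx=2\xi(1-\xi)$, we
integrate twice from $x=-\infty$ and find the limiting warp function
\begin{equation}
A_\infty=\frac k2\,[\xi(1-\xi)+\ln(1-\xi)],\qquad k=\frac{2a^2}9.
\label{Ainf}
\end{equation}
The terms of $\phi_r^2$ that involve the other wall have integral
$O(Le^{-4L})$ over $r\ge0$. Hence $(A-A_\infty)_r=O(Le^{-4L})$ there, and the
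exact curvature scale is $k_L=k+O(Le^{-4L})$.

We consider two kinds of coupling. One is
$F=-\eta W_{\phi\phi}=-\eta\phi_{rr}/\phi_r$, with $\eta>0$. The other is
$F=F(\phi)$, with $F$ odd, real analytic on $[-a,a]$, independent of $L$, and
$F(a)>0$. Their values at infinity are $F_\infty=2\eta$ and $F_\infty=F(a)$.

Both satisfy (I). The function $M$ is bounded because $A\le0$ and
$|\phi_{rr}/\phi_r|\le2$. For complex $x$ with large real part, uniformly in
$L$,
\[
F=F_\infty+O(e^{-2\,\mathrm{Re}\,x}),\qquad
A=-k_Lx+A_L+O(e^{-4\,\mathrm{Re}\,x}),
\]
where the constant $A_L$ tends to zero by (\ref{Ainf}). On the half-strip
$|\mathrm{Im}\,x|\le3\pi/k$, integration gives
$y=k_L^{-1}e^{-A}[1+O(e^{-\kappa\,\mathrm{Re}\,x})]$. Far enough along the
half-strip, $\ln y$ and its derivative are therefore close to those of a linear
function of slope $k_L$. So the map $x\mapsto\ln y$ is one-to-one there and
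covers the sector in (I). In that sector $yM=c+O(|y|^{-\delta})$, with
$c=F_\infty/k_L$.

Take first $F=-\eta W_{\phi\phi}$. Then $c_\infty=9\eta/a^2$, and
$w=[\phi_r(r)/\phi_r(L)]^{2\eta}$ tends to $\mathrm{sech}^{4\eta}x$. Between
the walls $w\asymp e^{4\eta x}$ and $A$ is bounded. Hence (II) holds for every
$\eta>0$, and $\mathcal K\asymp L$. At fixed $r$ we have $A\to0$ and
$e^{4\eta L}w\to(8\cosh2r)^{2\eta}$. Dominated convergence gives
\[
\mathcal R\simeq e^{4\eta L}\int_0^\infty\frac{dr}{(8\cosh2r)^{2\eta}}
=\frac{B(\eta,\eta)}{8\cdot16^\eta}\,e^{4\eta L}.
\]
Outside the wall, the limiting forms of $w$ and $y$ behave as
$16^\eta e^{-4\eta x}$ and $e^{kx}/k$, so $h\simeq16^\eta k^{-2c}$. For
$c_\infty>1/2$, equation (\ref{Ainf}) gives $N\simeq16^\eta I/2$, with
\begin{equation}
I=\int_0^1\xi^{2\eta-1}(1-\xi)^{2\eta-1-k/2}\,e^{-k\xi(1-\xi)/2}\,d\xi.
\label{I}
\end{equation}

Result 1 and the bound $N(\mu)\le C/\mu$ show that $\ln|m_*|=O(L)$. Since
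$c-c_\infty=O(Le^{-4L})$, we may replace $c$ by $c_\infty$ in the exponents. At
$c_\infty=1/2$, equation (\ref{tail}) gives $N(m_0)\simeq h\ln(1/m_0)$. Then
$\ln(1/m_0)\simeq2\eta L$, and so $N\simeq16^\eta L/2$. Substituting in
(\ref{narrow}) and (\ref{broad}), we obtain the resonance for every coupling
strength.

\medskip\noindent\textbf{Result 4.} \emph{Take the model (\ref{model}) with
$F=-\eta W_{\phi\phi}$, and put $k=2a^2/9$ and $c=9\eta/a^2$. For
$\eta>a^2/18$, the mass and width are given by (\ref{main}) and (\ref{I}). For
$\eta=a^2/18$,}
\begin{equation}
m_0\simeq\frac{4\,e^{-2\eta L}}{\sqrt{B(\eta,\eta)\,L}},\qquad
\frac\gamma{m_0}\simeq\frac\pi{kL}.
\end{equation}
\emph{For $0<\eta<a^2/18$, the resonance has the phase in (\ref{broad}), and}
\begin{equation}
|m_*|^{1+2c}\simeq
\frac{8\,(2k)^{2c}\,\Gamma(\frac12+c)}{B(\eta,\eta)\,\Gamma(\frac12-c)}\,
e^{-4\eta L}.
\end{equation}

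For example, at $a=\eta=1$ the tunneling period grows as $e^{2L}$ and the
lifetime as $e^{36L}$.

Flat space-time gives a check. For $A=0$ the decaying solution obeys
$f=1+\lambda\int_\ell^zdz_1\,w^{-1}\int_{z_1}^\infty wf$. The integral operator
is bounded in the norm $\sup e^{-\eta y}|f|$, so
$\Sigma=\int_\ell^\infty w\,dz+O(\lambda)$ is real for small real $\lambda$.
Equation (\ref{D}) then gives a true bound state, whose mass is (\ref{main})
with $I=B(2\eta,2\eta)$, the value of (\ref{I}) at $k=0$. This is the familiar
supersymmetric expression for a double-well splitting \cite{keung}. At $\eta=1$
it reads $m_0^2\simeq96\,e^{-4L}$, which is the large-$L$ form of the
eigenvalue computed numerically in \cite{cvh}.

Now take a fixed function $F(\phi)$, for instance $\eta\phi$. For
$0\le r\le L$ we have $0\le\phi\le ae^{2x}$ and $A=O(e^{4x})$. Hence
$\ell=L+O(1)$ and $w=w_0[1+O(e^{2x})]$, with $w_0=w(0)\asymp1$. The zero mode
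fills the gap, and (II) fails for every such $F$. Section 3 still applies,
because it uses (I) alone.

Keep $\theta=m\ell$ bounded. In the variable $z/\ell$, the pair $(f,\,mg/w_0)$
obeys a linear system with coefficients $\theta w_0/w$ and $-\theta w/w_0$.
These tend to $\pm\theta$ in $L^1(0,1)$. At $z=\ell$, the odd and even
solutions therefore tend to $(\sin\theta,\cos\theta)$ and
$(\cos\theta,-\sin\theta)$, locally uniformly in complex $\theta$. A resonance
occurs when the ratio $\Pi(\theta)$ of the second component to the first equals
$m\Sigma/w_0$, which tends to zero by (\ref{S1}).

Near $\theta=j\pi/2$, with $j\ge1$ an integer, only one parity can satisfy this
condition. For that parity $\Pi$ tends to $-\tan(\theta-j\pi/2)$. By Hurwitz's
theorem $\Xi\equiv\Pi-m\Sigma/w_0$ has exactly one zero $\theta_*$ nearby, and
$\theta_*\to j\pi/2$. Since $d\Xi/d\theta\to-1$ there,
\[
0=\Xi(\mathrm{Re}\,\theta_*)-i\,[1+o(1)]\,\mathrm{Im}\,\theta_*.
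\]
The function $\Pi$ is real on the real axis. Taking the imaginary part, we get
$\mathrm{Im}\,\theta_*\simeq-m\,\mathrm{Im}\,\Sigma/w_0$ at
$m=\mathrm{Re}\,\theta_*/\ell$.

Finally, $w/w_0$ tends to
$\exp\{-\int_0^\xi F(a\xi_1)\,d\xi_1/[\xi_1(1-\xi_1)]\}$, while $y^{2c}$
behaves as $k^{-2c}(1-\xi)^{-F(a)}$. Hence $h/w_0\simeq k^{-2c}e^J$, with
\[
J=\int_0^1\frac{\xi F(a)-F(a\xi)}{\xi(1-\xi)}\,d\xi.
\]
This integral vanishes for $F=\eta\phi$. With (\ref{S3}) we reach the last
result.

\medskip\noindent\textbf{Result 5.} \emph{In the model (\ref{model}), no odd
real-analytic coupling $F(\phi)$ that is independent of $L$ and has
$c=F(a)/k>0$ makes the zero mode follow the splitting. For each fixed $j\ge1$,
such a coupling has a resonance $m_j-i\gamma_j/2$ with}
\begin{equation}
m_j\simeq\frac{j\pi}{2L},\qquad
\gamma_j\simeq\frac{2\pi\,e^J}{\Gamma(c+\frac12)^2\,L}
\left(\frac{j\pi}{4kL}\right)^{2c}.
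\end{equation}

\section{Conclusions}

We have determined the lightest massive fermion on a widely split warped brane.
If the zero mode follows the splitting, an ultralight Dirac resonance is
unavoidable, and its mass and width are fixed by the zero mode through
$\mathcal R$, $N$, $h$ and $c$. Above the localization threshold this resonance
carries the fermion from one wall to the other, and it eventually takes half of
the probability into the bulk. At the threshold its relative width in the
two-kink model is $\pi/kL$. Below the threshold it is broad, with a phase that
depends only on $c$.

The two couplings compared in \cite{cvh} thus differ in their massive spectra
as well as in their zero modes. The coupling $-\eta W_{\phi\phi}$ gives one
exponentially light state, whose lifetime grows exponentially with $L$. A fixed
coupling such as $\eta\phi$ gives an evenly spaced tower, with lifetimes that
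grow as $L^{2c+1}$. The first coupling escapes Result 5 because $W$ itself
depends on $L$.

Our formulas are asymptotic in the separation, and they treat the fermion as a
probe on a static, symmetric background. The error in (\ref{osc}) is uniform in
time but additive, so it does not resolve the small late-time tail of the
amplitude. Asymmetric walls, and branes that split into more than two walls,
remain to be studied. The estimates of Section 3 concern one asymptotic region
at a time and can be used in those cases too.

\end{document}
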